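\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\def\ZZ{{\mathbb Z}}
\def\PP{{\mathbb P}}
\def\D{{\mathcal D}}
\def\N{{\mathcal N}}
\def\OO{{\mathcal O}}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\Pic}{{\rm Pic}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\fsl}{\mathfrak{sl}}

\begin{document}
\title[Spherical twists and the power alternative]{Spherical twists, twisting distance and the power alternative}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Any two mapping classes of a surface have powers which commute or generate a free group. We prove this alternative for a spherical twist and an arbitrary autoequivalence of the derived category of any even-dimensional smooth complex projective variety, and we show that it fails in dimension three.

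The main tool is a categorical version of the annular projection distance, which satisfies a Behrstock inequality. With it we also determine, up to passing to a subgroup of finite index, how any nilpotent group of autoequivalences combines with a power of a twist. The required exponent is explicit and is optimal up to an additive constant.

We give applications to K3 surfaces, to Artin groups of type $ADE$, and to symplectic mapping class groups.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Let $X$ be a smooth complex projective variety. Every spherical object $E\in\D^b(X)$ defines an autoequivalence $T_E$, the spherical twist of Seidel--Thomas (\cite{ST}), which is the mirror of a Dehn twist. The groups generated by two spherical twists have been classified. This paper addresses the next question: which group is generated by a spherical twist and an \emph{arbitrary} autoequivalence?

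Two elements of a group satisfy \emph{Wise's power alternative} if they have non-zero powers which either commute or generate the free group $F_2$ of rank $2$. This holds for all pairs in the mapping class group of a surface. It cannot hold for all pairs of autoequivalences: on a K3 surface, it fails for an automorphism of infinite order and the tensor product with an ample line bundle. We settle the case in which one of the two elements is a spherical twist. The next two subsections describe the tool and the results.

\subsection{Twisting distance}
We work in a triangulated category $\D$ as in Section \ref{sec-prelim}, with $d$-spherical objects for a fixed $d\ge2$. Put
\[
i(M,N):=\sum_{p\in\ZZ}\dim\Hom(M,N[p]).
\]
Two spherical objects $E,X$ \emph{cross} if they are not isomorphic up to shift and $i(E,X)\ge2$. Our first result measures how much two objects are twisted relative to each other about a third.

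\begin{thm}[Theorem \ref{distance}, Corollary \ref{behrstock} and cf.\ Theorem \ref{mcg-behrstock}]\label{intro-distance}
To spherical objects $X,Y$ crossing a spherical object $E$ one can assign an integer $t_E(X,Y)$. It is symmetric in $X$ and $Y$, satisfies the triangle inequality, and is invariant under autoequivalences. Moreover:
\begin{enumerate}
\item $t_E(X,T_E^kX)=|k|+1$ for all $k\in\ZZ$.
\item If $t_E(X,Y)\ge3$, then $X$ crosses $Y$ and $t_X(E,Y)\le2$.
\end{enumerate}
\end{thm}

\subsection{The power alternative}
We show that the orbit of $E$ under an autoequivalence twists only a bounded amount about $E$ (Proposition \ref{bounded}). No classification of autoequivalences is needed for this. It leads to the following theorem.

\begin{thm}[Theorem \ref{combination} and Corollary \ref{cyclic}]\label{intro-free}
Let $E$ be a spherical object and $\Phi$ an autoequivalence such that $\Phi^kE$ crosses $E$ for all $k\neq0$. Then $\langle\Phi,T_E^n\rangle\simeq F_2$ for every
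\[
n\ \ge\ 22+\left\lfloor\frac{i(E,\Phi^2E)}{i(E,\Phi E)^2}\right\rfloor .
\]
\end{thm}

The bound is optimal apart from the additive constant (Example \ref{eg-sharp}). When $d$ is even, the equality $\chi(E,E)=2$ lets us remove the crossing hypothesis. A \emph{multitwist} is a product of powers of twists along pairwise orthogonal spherical objects.

\begin{thm}[Corollary \ref{varieties} and cf.\ Theorem \ref{mcg-power}]\label{intro-main}
Let $X$ be a smooth complex projective variety of even dimension $d\ge2$.
\begin{enumerate}
\item Every multitwist and every autoequivalence of $\D^b(X)$ satisfy the power alternative.
\item Let $E$ be a spherical object. Every nilpotent subgroup of $\Aut(\D^b(X))$ has a subgroup $G$ of finite index such that either $G$ commutes with $T_E$, or
\[
\langle G,T_E^n\rangle\simeq G*_H(H\times\ZZ)\qquad\text{for all }n\gg0 ,
\]
where $H\subset G$ is the stabilizer of $E$ up to shift.
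\end{enumerate}
\end{thm}

Both statements fail on a Calabi--Yau threefold (Example \ref{eg-odd}). We also obtain the alternative for a standard generator and an arbitrary element of an Artin group of type $ADE$ (Corollary \ref{artin}), and a version for a Dehn twist and an arbitrary symplectomorphism (Corollary \ref{symplectic}).

All of these results require one of the two elements to be a multitwist. We do not prove the power alternative for arbitrary pairs in the Artin groups of type $E$, or for arbitrary pairs of cohomologically trivial autoequivalences of a K3 surface.

\subsection{Related works}
Keating (\cite{Kea}) proved that the Dehn twists along two crossing exact Lagrangian spheres generate $F_2$. The corresponding theorem for spherical twists is due to Volkov (\cite{Vol}) and Barbacovi--Kikuta (\cite{BK}). Kim (\cite{Kim}) treated finitely many twists under a formality assumption. The proofs in \cite{Kea,BK} are ping-pong arguments based on the inequality
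\[
i(E,M)\,i(E,N)\le i(T_E^kM,N)+i(M,N)\qquad(k\ne0),
\]
for which Savelyeva (\cite{Sav}) gave an elementary proof. In these works every generator is a twist, and the inequality is applied to each generator in turn. Nothing of this kind is available for an arbitrary autoequivalence. We use the same exact triangle, but we keep track of the images of the composition maps as well as their dimensions.

The model for $t_E$ is the annular projection of Masur--Minsky (\cite{MM}), and Theorem \ref{intro-distance} (ii) corresponds to Behrstock's inequality (\cite{Beh}). Ping-pong with this inequality appears in the work of Mangahas (\cite{Man}). Lemmas \ref{chain} and \ref{pingpong} below are standard arguments from the theory of projection complexes and spinning families (\cite{BBF,CMM}).

\bigskip
\noindent
{\bf Notation and Convention.}
\begin{itemize}
\item $K$ is a field, and $d\ge2$ is an integer. ``Spherical'' means $d$-spherical.
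\item We put $\Hom^p(M,N):=\Hom(M,N[p])$ and $\Hom^\bullet(M,N):=\bigoplus_p\Hom^p(M,N)$.
\item We write $M\sim N$ if $M\simeq N[l]$ for some $l\in\ZZ$.
\item For a finite-dimensional vector space $V$, the space of endomorphisms of trace zero is denoted by $\fsl(V)$.
\end{itemize}

\section{Preliminaries on spherical twists}\label{sec-prelim}
Let $\D$ be a $K$-linear triangulated category with a dg-enhancement, in which all spaces $\Hom^\bullet(M,N)$ are finite-dimensional. By $\Aut(\D)$ we mean the group of isomorphism classes of autoequivalences induced by dg quasi-functors. For $\D=\D^b(X)$ this is the usual autoequivalence group, by Orlov's representability theorem.

Let $\chi$ be the Euler form. The quotient of $K_0(\D)$ by $\{v\mid\chi(-,v)=0\}$ is denoted by $\N(\D)$.

\begin{dfn}[\cite{ST}]
An object $E$ is \emph{spherical} if $\Hom^\bullet(E,E)=K\,{\rm id}_E\oplus K\epsilon_E$ with $\deg\epsilon_E=d$, and the composition
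\[
\Hom^{d-p}(M,E)\times\Hom^p(E,M)\to K\epsilon_E
\]
is a perfect pairing for all $M$ and $p$.
\end{dfn}

In particular $i(E,M)=i(M,E)$. Two spherical objects $E,F$ are \emph{orthogonal} if $i(E,F)=0$. The twist $T_E\in\Aut(\D)$ fits into exact triangles
\begin{equation}\label{triangle}
\Hom^\bullet(E,M)\otimes E\xrightarrow{\ ev\ }M\longrightarrow T_EM .
\end{equation}
We use the following standard facts (\cite{ST}, \cite[Chapter 8]{Huy}, \cite[Section 5]{Sei}):
\[
T_EE\simeq E[1-d],\qquad T_{E[1]}=T_E,\qquad \Phi T_E\Phi^{-1}=T_{\Phi E}.
\]
Thus $\Phi$ commutes with $T_E$ whenever $\Phi E\sim E$. In particular, twists along orthogonal objects commute.

The next lemma is also known (cf.\ \cite{Kea,Kim,BK}).

\begin{lem}\label{distinct}
Let $E\not\sim X$ be spherical objects, $x\in\Hom^\bullet(E,X)$ and $y\in\Hom^\bullet(X,E)$. Then $yx\in K\epsilon_E$, $xy\in K\epsilon_X$ and $x\epsilon_E=0$.
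\end{lem}
\begin{proof}
We may assume that $x$ and $y$ are homogeneous. If $yx\notin K\epsilon_E$, then $yx={\rm id}_E$ after rescaling. In that case $xy$ is a non-zero idempotent of $\Hom(X,X)=K$, so $E\sim X$, a contradiction. The statement for $xy$ is symmetric. Finally, $y(x\epsilon_E)\in K\epsilon_E^2=0$ for all $y$, so $x\epsilon_E=0$ by perfectness.
\end{proof}

\section{Mapping class groups and annular projections}
We record the statements for surfaces to which our results should be compared. They are not used in the proofs.

Let $\Sigma$ be a closed oriented surface of genus at least $2$. For simple closed curves $b,c$ meeting a simple closed curve $a$ essentially, let $d_a(b,c)$ be the annular projection distance of \cite{MM}. If $T_a$ is the Dehn twist, then $d_a(b,T_a^kb)$ differs from $|k|$ by a bounded amount.

\begin{thm}[\cite{Beh}]\label{mcg-behrstock}
There is a constant $C$ such that, for pairwise intersecting curves $a,b,c$, the inequality $d_a(b,c)>C$ implies $d_b(a,c)\le C$.
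\end{thm}

\begin{thm}[cf.\ \cite{Kob,Man}]\label{mcg-power}
Any two mapping classes of $\Sigma$ satisfy the power alternative.
\end{thm}

The proof of Theorem \ref{mcg-power} relies on the Nielsen--Thurston classification. For the power alternative in other classes of groups, including certain Artin groups, see \cite{HMS}.

\section{Twisting distance}
Recall that spherical objects $E,X$ \emph{cross} if $E\not\sim X$ and $i(E,X)\ge2$. This relation is symmetric and is preserved by autoequivalences. If $X$ crosses $E$ and $\Psi E\sim E$, then $\Psi X$ crosses $E$.

The following theorem is proved in Section \ref{sec-proof}.

\begin{thm}\label{distance}
To every spherical object $E$ and all spherical objects $X,Y$ crossing $E$ one can assign an integer $t_E(X,Y)$, depending only on the three objects up to $\sim$, with the following properties.
\begin{enumerate}
\item We have $t_E(X,Y)=t_E(Y,X)$ and $t_E(X,Z)\le t_E(X,Y)+t_E(Y,Z)$. Also $t_{\Phi E}(\Phi X,\Phi Y)=t_E(X,Y)$ for all $\Phi\in\Aut(\D)$.
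\item $t_E(X,T_E^kX)=|k|+1$ for all $k\in\ZZ$.
\item $\bigl(t_E(X,Y)-2\bigr)\,i(E,X)\,i(E,Y)\le i(X,Y)$.
\item Let $E,F_1,\dots,F_s$ be pairwise orthogonal spherical objects. For fixed $X$, the numbers $t_E(X,UX)$ with $U\in\langle T_{F_1},\dots,T_{F_s}\rangle$ are bounded.
\end{enumerate}
\end{thm}

Property (iii) gives the counterpart of Theorem \ref{mcg-behrstock}.

\begin{cor}\label{behrstock}
If $t_E(X,Y)\ge3$, then $i(X,Y)\ge2\,i(E,Y)$, the objects $X$ and $Y$ cross, and $t_X(E,Y)\le2$.
\end{cor}
\begin{proof}
By (iii) we have $i(X,Y)\ge i(E,X)\,i(E,Y)\ge2\,i(E,Y)\ge4$. Since $i(X,X)=2$, the objects $X$ and $Y$ cross. If $t_X(E,Y)\ge3$, the same argument gives $i(E,Y)\ge2\,i(X,Y)\ge4\,i(E,Y)$, which is absurd.
\end{proof}

\begin{lem}\label{chain}
Let $X_0,\dots,X_m$ $(m\ge1)$ be spherical objects such that consecutive ones cross and
\[
t_{X_j}(X_{j-1},X_{j+1})\ge5\qquad(0<j<m).
\]
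Then $X_0$ crosses $X_m$, and $t_{X_m}(X_0,X_{m-1})\le2$.
\end{lem}
\begin{proof}
For $m=1$ this is Theorem \ref{distance} (ii) with $k=0$. Suppose that it holds for $X_0,\dots,X_j$ with $j<m$. The triangle inequality gives $t_{X_j}(X_{j+1},X_0)\ge5-2=3$. Corollary \ref{behrstock} then gives the claim for $X_0,\dots,X_{j+1}$.
\end{proof}

\section{Subgroups generated by a twist and other autoequivalences}
Fix a spherical object $E$. For a subgroup $G\subset\Aut(\D)$ we put
\[
H:=\{\Theta\in G\mid\Theta E\sim E\},\qquad
\Omega:=\{\Theta E\mid\Theta\in G\setminus H\}.
\]
We say that $G$ is \emph{crossing} if every object of $\Omega$ crosses $E$. Let $\overline G$ be the permutation group induced by $G$ on the orbit of $E$, taken up to $\sim$. For $\Phi\in\Aut(\D)$ such that $\Phi E$ crosses $E$, put
\[
\rho(\Phi):=\left\lfloor\frac{i(E,\Phi^2E)}{i(E,\Phi E)^2}\right\rfloor .
\]

The next proposition takes the place of the Nielsen--Thurston classification.

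\begin{prop}\label{bounded}
Suppose that $G$ is crossing and that some $\Phi\in G\setminus H$ has central image in $\overline G$. Then
\[
t_E(X,Y)\le18+\rho(\Phi)\qquad\text{for all }X,Y\in\Omega .
\]
\end{prop}
\begin{proof}
We work in $\overline G$. For $a,b\in\overline G$ moving $E$, write $t(a,b):=t_E(aE,bE)$ and $f(a):=i(E,aE)$. Apply Corollary \ref{behrstock} to $aE$ and $bE$, and translate by $a^{-1}$. This gives the rule
\begin{equation}\label{rule}
t(a,b)\ge3\quad\Longrightarrow\quad
\begin{cases}
a^{-1}b\text{ moves }E,\\
t(a^{-1},a^{-1}b)\le2,\\
f(a^{-1}b)\ge2f(b).
\end{cases}
\end{equation}

Let $s$ be the image of $\Phi$. We claim that every $b$ moving $E$ satisfies $t(b,s)\le8$ or $t(b,s^{-1})\le8$. Suppose instead that
\[
t(b,s)\ge9\qquad\text{and}\qquad t(b,s^{-1})\ge9 .
\]

By \eqref{rule} for the pair $(b,s^{-1})$, we have $t(b^{-1},b^{-1}s^{-1})\le2$. If $t(s,b^{-1})\ge3$, then \eqref{rule} also gives $t(s^{-1},s^{-1}b^{-1})\le2$. Since $s$ is central, it follows that $t(s^{-1},b^{-1})\le4$. So in every case $t(s,b^{-1})\le2$ or $t(s^{-1},b^{-1})\le4$, and therefore
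\[
t(b^{-1},b)\ge9-4=5 .
\]

Let $j\ge1$. Lemma \ref{chain} now applies to $b^jE,b^{j-1}E,\dots,E$. It shows that $b^j$ moves $E$ and that $t(b^j,b)\le2$. Hence $t(s^{-1},b^j)\ge7$. By \eqref{rule}, the element $sb^j$ moves $E$ and $t(s,sb^j)\le2$. Hence $t(b,sb^j)\ge7$, and a final application of \eqref{rule} gives
\[
f(sb^{j-1})\ge2f(sb^j).
\]
Thus $f(s)\ge2^jf(sb^j)\ge2^{j+1}$ for all $j\ge1$. This is impossible, and the claim follows.

Since $i(\Phi^{-1}E,\Phi E)=i(E,\Phi^2E)$, Theorem \ref{distance} (iii) gives $t(s^{-1},s)\le2+\rho(\Phi)$. The claim and the triangle inequality complete the proof.
\end{proof}

\begin{lem}[Ping-pong]\label{pingpong}
Suppose that $G$ is crossing. Let $\Psi\in\Aut(\D)$ satisfy $\Psi E\sim E$ and
\begin{equation}\label{large}
t_E(X,\Psi^aY)\ge5\qquad\text{for all }X,Y\in\Omega\text{ and }a\ne0 .
\end{equation}
Let $m\ge1$, $\Theta_j\in G\setminus H$ and $a_j\neq0$. Then $\Theta_1\Psi^{a_1}\cdots\Theta_m\Psi^{a_m}E$ crosses $E$. Moreover, $\Psi^aY\not\sim X$ for all $X,Y\in\Omega$ and $a\neq0$.
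\end{lem}
\begin{proof}
Put $g_j:=\Theta_1\Psi^{a_1}\cdots\Psi^{a_{j-1}}\Theta_j$, $X_0:=E$ and $X_j:=g_jE$. Up to shifts, $g_j^{-1}$ sends $X_{j-1}$, $X_j$ and (for $j<m$) $X_{j+1}$ to
\[
\Theta_j^{-1}E,\qquad E,\qquad\Psi^{a_j}\Theta_{j+1}E .
\]
So Lemma \ref{chain} applies and proves the first statement. The second follows from \eqref{large} and $t_E(X,X)=1$.
\end{proof}

We can now prove the main result of this section.

\begin{thm}\label{combination}
Suppose that $G$ is crossing and that some $\Phi\in G\setminus H$ has central image in $\overline G$. Then, for every $n\ge22+\rho(\Phi)$, the homomorphism
\[
G*_H(H\times\ZZ)\longrightarrow\Aut(\D)
\]
which is the inclusion on $G$ and sends $1\in\ZZ$ to $T_E^n$ is injective.
\end{thm}
\begin{proof}
The homomorphism is well defined because $H$ commutes with $T_E$. Put $\Psi:=T_E^n$. For $X,Y\in\Omega$ and $a\neq0$, Theorem \ref{distance} and Proposition \ref{bounded} give
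\[
t_E(X,\Psi^aY)\ge t_E(Y,\Psi^aY)-t_E(X,Y)\ge n+1-18-\rho(\Phi)\ge5 .
\]
So \eqref{large} holds.

Every non-trivial element of the amalgam is conjugate to one whose image has one of the following forms:
\begin{itemize}
\item a non-trivial element of $G$;
\item $\Theta\Psi^a$ with $\Theta\in H$ and $a\neq0$;
\item an alternating product as in Lemma \ref{pingpong}.
\end{itemize}
In the second case, Lemma \ref{pingpong} gives $\Psi^a\Phi E\not\sim\Theta^{-1}\Phi E$, so the image moves $\Phi E$. In the third case the image moves $E$, by the same lemma. In no case is it the identity.
\end{proof}

\begin{cor}\label{cyclic}
Suppose that $\Phi^kE$ crosses $E$ for all $k\ne0$, and let $n\ge22+\rho(\Phi)$. Then $\langle\Phi,T_E^n\rangle\simeq F_2$. More precisely, every non-trivial element of the free group on these two letters has a conjugate $w$ with $wE\not\sim E$ or $w\Phi E\not\sim\Phi E$.
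\end{cor}
\begin{proof}
Apply the preceding proof to $G=\langle\Phi\rangle\simeq\ZZ$, for which $H$ is trivial.
\end{proof}

For even $d$ the crossing condition comes from a congruence.

\begin{lem}\label{congruence}
Let $d$ be even. If $G$ acts trivially on $\N(\D)/4\N(\D)$, then $G$ is crossing.
\end{lem}
\begin{proof}
For $\Theta\in G$ we have $\chi(E,\Theta E)\equiv\chi(E,E)=2\pmod4$. Hence $i(E,\Theta E)\ge|\chi(E,\Theta E)|\ge2$.
\end{proof}

\begin{thm}\label{nilpotent}
Let $d$ be even, and let $G$ be a nilpotent group acting trivially on $\N(\D)/4\N(\D)$. Then either $G$ commutes with $T_E$, or $\langle G,T_E^n\rangle\simeq G*_H(H\times\ZZ)$ for all $n\gg0$.
\end{thm}
\begin{proof}
If $G=H$, then $G$ commutes with $T_E$. Otherwise $\overline G$ is a non-trivial nilpotent group, so it has a non-trivial central element. Since $\overline G$ is transitive, this element has no fixed point. Now apply Lemma \ref{congruence} and Theorem \ref{combination}.
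\end{proof}

\begin{thm}\label{power}
Suppose that $d$ is even and $\N(\D)$ is finitely generated. Let $\Phi\in\Aut(\D)$, and let $\Psi=T_{E_1}^{k_1}\cdots T_{E_r}^{k_r}$, where the spherical objects $E_j$ are pairwise orthogonal and all $k_j\ne0$.
\begin{enumerate}
\item If each $E_j$ is fixed up to shift by a non-zero power of $\Phi$, then a non-zero power of $\Phi$ commutes with $\Psi$.
\item Otherwise $\langle\Phi^q,\Psi^n\rangle\simeq F_2$ for all $n\gg0$, where $q$ is the order of $\Phi$ on $\N(\D)/4\N(\D)$.
\end{enumerate}
\end{thm}
\begin{proof}
In case (i), a common power of $\Phi$ fixes all $E_j$ up to shift, so it commutes with each $T_{E_j}$.

In case (ii), we may assume that $E:=E_1$ is fixed up to shift by no non-zero power of $\Phi$. Put $G:=\langle\Phi^q\rangle$. Then $H$ is trivial, and $G$ is crossing by Lemma \ref{congruence}. By Proposition \ref{bounded}, $t_E$ is bounded on $\Omega\times\Omega$ by a constant $B$.

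Fix $X_0\in\Omega$ and write $\Psi=T_E^{k_1}U$. By Theorem \ref{distance} (iv), there is a constant $C$ with $t_E(X_0,U^mX_0)\le C$ for all $m\in\ZZ$. By Theorem \ref{distance} (ii),
\[
t_E(U^mX_0,\Psi^mX_0)=|mk_1|+1 .
\]
Since $\Psi$ preserves $t_E$, the triangle inequality gives
\[
t_E(X,\Psi^mY)\ge|mk_1|+1-C-2B\qquad(X,Y\in\Omega).
\]
So $\Psi^n$ satisfies \eqref{large} for all $n\gg0$. Every non-trivial element of $F_2$ is conjugate to a non-zero power of a generator or to an alternating product. The result therefore follows from Lemma \ref{pingpong}.
\end{proof}

\section{Proof of Theorem \ref{distance}}\label{sec-proof}
Throughout this section $E$ is a spherical object and $T:=T_E$.

\subsection{Images of composition maps}
For $M\in\D$ put $V_M:=\Hom^\bullet(E,M)$. Define
\[
R(M,N):={\rm Im}\bigl(\Hom^\bullet(M,N)\to\Hom_K(V_M,V_N)\bigr),
\]
where the map is given by composition, and put $r(M,N):=\dim R(M,N)$. Clearly
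\[
R(N,P)\circ R(M,N)\subset R(M,P).
\]
Since $TE\sim E$, the functor $T$ identifies $V_M$ with $V_{TM}$ up to a shift of degrees, and it identifies $R(M,N)$ with $R(TM,TN)$.

\begin{lem}\label{ranks}
For spherical objects $X,Y$ we have
\begin{align}
i(TX,Y)&=i(X,Y)+i(E,X)\,i(E,Y)-2r(X,Y),\label{step}\\
r(X,Y)+r(Y,TX)&=i(E,X)\,i(E,Y).\label{dual}
\end{align}
\end{lem}
\begin{proof}
Apply $\Hom^\bullet(-,Y)$ to the triangle \eqref{triangle} for $X$. The map induced by $ev$ is the map $\Hom^\bullet(X,Y)\to\Hom_K(V_X,V_Y)$ above, and $i(TX,Y)$ is the sum of the dimensions of its kernel and cokernel. This is \eqref{step}.

For the pair $(Y,TX)$, formula \eqref{step} reads
\[
i(Y,X)=i(Y,TX)+i(E,X)\,i(E,Y)-2r(Y,TX).
\]
Adding the two equations and using the symmetry of $i$ gives \eqref{dual}.
\end{proof}

The key point is that $R(X,TX)$ is very large, because $X$ has so few endomorphisms.

\begin{lem}\label{traceless}
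Let $X\not\sim E$ be spherical. There is a linear isomorphism $\theta\colon V_{TX}\to V_X$ such that $\theta\circ R(X,TX)=\fsl(V_X)$.
\end{lem}
\begin{proof}
For $x\in V_X$ and $y\in\Hom^\bullet(X,E)$, Lemma \ref{distinct} allows us to write
\[
yx=\langle y,x\rangle_E\,\epsilon_E,\qquad xy=\langle x,y\rangle_X\,\epsilon_X .
\]
Both pairings are perfect. So there is a linear automorphism $u$ of $V_X$ with $\langle x,y\rangle_X=\langle y,ux\rangle_E$ for all $x$ and $y$.

Choose a homogeneous basis $x_1,\dots,x_a$ of $V_X$. The triangle \eqref{triangle} becomes
\[
W\xrightarrow{(x_j)}X\longrightarrow TX\xrightarrow{(\partial_j)}W[1],
\qquad W=\bigoplus_jE[-\deg x_j],
\]
with $\partial_j\in\Hom^\bullet(TX,E)$.

First apply $\Hom^\bullet(E,-)$. The map $\Hom^\bullet(E,E)^{a}\to V_X$, $(e_j)\mapsto\sum_jx_je_j$, is surjective. Its kernel is $(K\epsilon_E)^a$ by Lemma \ref{distinct}. Hence $z\mapsto(\partial_jz)_j$ is an isomorphism $V_{TX}\to(K\epsilon_E)^a$. Writing $\partial_jz=c_j(z)\epsilon_E$, we obtain an isomorphism
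\[
\theta\colon V_{TX}\to V_X,\qquad\theta(z):=\sum_jc_j(z)\,ux_j .
\]

Next apply $\Hom^\bullet(X,-)$. As $f$ runs through $\Hom^\bullet(X,TX)$, the tuple $(y_j)=(\partial_jf)$ runs through all tuples in $\Hom^\bullet(X,E)^a$ with $\sum_jx_jy_j=0$. For $x\in V_X$ we have
\[
\theta(fx)=\sum_j\langle y_j,x\rangle_E\,ux_j .
\]
The right-hand side defines a bijection from $\Hom^\bullet(X,E)^a$ to the endomorphisms of $V_X$. The endomorphism attached to $(y_j)$ has trace
\[
\sum_j\langle y_j,ux_j\rangle_E=\sum_j\langle x_j,y_j\rangle_X ,
\]
which vanishes exactly when $\sum_jx_jy_j=0$.
\end{proof}

\begin{lem}\label{linear}
Let $V,W$ be finite-dimensional vector spaces of dimension at least $2$.
\begin{enumerate}
\item If $0\ne v\in V$, then $\fsl(V)v=V$.
\item If $0\neq f\in\Hom_K(V,W)$, then the maps $AfB$ with $A\in\fsl(W)$ and $B\in\fsl(V)$ span $\Hom_K(V,W)$.
\end{enumerate}
\end{lem}
\begin{proof}
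For (i), extend $v$ to a basis. Prescribe the image of $v$ arbitrarily, and use the second basis vector to make the trace zero.

For (ii), suppose that $g\colon W\to V$ satisfies $\tr(gAfB)=0$ for all such $A$ and $B$. We must show that $g=0$. For each $A\in\fsl(W)$, the endomorphism $gAf$ of $V$ is a scalar. If $A$ has rank one, this scalar is zero, because $\dim V\ge2$. The space $\fsl(W)$ is spanned by elements of rank one, for example by the matrices $e_{jk}$ and $e_{jj}-e_{jk}+e_{kj}-e_{kk}$ with $j\ne k$. Thus $gAf=0$ for all $A\in\fsl(W)$, and (i) gives $g=0$.
\end{proof}

\begin{prop}\label{propagate}
Let $X,Y,Z$ be spherical objects crossing $E$.
\begin{enumerate}
\item If $R(X,Y)\ne0$ and $R(Y,Z)\ne0$, then $R(X,TZ)\neq0$. In particular, $R(X,Y)\ne0$ implies $R(X,TY)\neq0$.
\item If $R(X,Y)\neq0$, then $r(X,T^2Y)=i(E,X)\,i(E,Y)$ and $R(TY,X)=0$.
\end{enumerate}
\end{prop}
\begin{proof}
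We have
\[
R(X,TZ)\supset R(TY,TZ)\circ R(Y,TY)\circ R(X,Y).
\]
Under the hypothesis of (i), the outer factors are non-zero. By Lemmas \ref{traceless} and \ref{linear} (i), the middle factor can send any non-zero vector of $V_Y$ to any vector of $V_{TY}$. This proves the first part of (i). For the second part take $Z=Y$.

Similarly,
\[
R(X,T^2Y)\supset R(TY,T^2Y)\circ R(TX,TY)\circ R(X,TX).
\]
Under the hypothesis of (ii), the middle factor is non-zero. By Lemmas \ref{traceless} and \ref{linear} (ii), the right-hand side spans $\Hom_K(V_X,V_{T^2Y})$. Formula \eqref{dual} for the pair $(TY,X)$ then gives $r(TY,X)=0$.
\end{proof}

\subsection{Proof}
Let $X,Y$ cross $E$. Put $c:=i(E,X)\,i(E,Y)$ and $a_j:=i(X,T^jY)$. By \eqref{step},
\begin{equation}\label{recursion}
a_{j-1}=a_j+c-2r(X,T^jY).
\end{equation}
Consider the set $J:=\{j\in\ZZ\mid R(X,T^jY)\neq0\}$. By Proposition \ref{propagate} (i), it is stable under $j\mapsto j+1$.

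If $J$ were empty, then $a_j=a_{j-1}-c$ for all $j$. If $J=\ZZ$, then Proposition \ref{propagate} (ii) would give $r(X,T^jY)=c$, and so $a_{j-1}=a_j-c$, for all $j$. Both are impossible, since all $a_j\ge0$. Hence there is a unique integer $\delta(X,Y)$ such that
\[
R(X,T^jY)\neq0\iff j\ge\delta(X,Y)-1 .
\]
We define
\[
t_E(X,Y):=\max\{\delta(X,Y),\,\delta(Y,X)\}.
\]

\begin{proof}[Proof of (i)]
Symmetry is clear. The construction of $\delta$ is unaffected by shifts of the three objects and is compatible with autoequivalences.

Suppose that $R(X,T^jY)\neq0$ and $R(Y,T^lZ)\neq0$. Then $R(T^jY,T^{j+l}Z)\ne0$, so $R(X,T^{j+l+1}Z)\neq0$ by Proposition \ref{propagate} (i). Taking $j$ and $l$ minimal, we get
\[
\delta(X,Z)\le\delta(X,Y)+\delta(Y,Z).
\]
The triangle inequality for $t_E$ follows.
\end{proof}

\begin{proof}[Proof of (ii)]
We have $R(X,X)\ne0$. By Proposition \ref{propagate} (ii) we have $R(TX,X)=0$, that is, $R(X,T^{-1}X)=0$. So $\delta(X,X)=1$. It follows that $\delta(X,T^kX)=1-k$ and $\delta(T^kX,X)=1+k$.
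\end{proof}

\begin{proof}[Proof of (iii)]
By symmetry we may assume that $m:=t_E(X,Y)=\delta(X,Y)$, and there is nothing to prove unless $m\ge3$. Then $r(X,T^jY)=0$ for $1\le j\le m-2$. By \eqref{recursion},
\[
i(X,Y)=a_0=a_{m-2}+(m-2)c\ge(m-2)c .\qedhere
\]
\end{proof}

\begin{proof}[Proof of (iv)]
We first note that
\begin{equation}\label{sum}
\delta(X,Y)+\delta(Y,X)\le4 .
\end{equation}
Indeed, put $m=\delta(X,Y)$. Then $R(X,T^{m-2}Y)=0$, so $R(T^{m-2}Y,TX)\neq0$ by \eqref{dual}. This means that $R(Y,T^{3-m}X)\ne0$, so $\delta(Y,X)\le4-m$.

Let $A$ be the abelian group $\langle T_{F_1},\dots,T_{F_s}\rangle$. Let $A^+\subset A$ consist of the products of non-negative powers of these generators. The group $A$ fixes $E$ and commutes with $T$. We will find an integer $k$ such that
\begin{equation}\label{vanish}
R(X,UT^{-k}X)=0\qquad\text{for all }U\in A .
\end{equation}
This is enough. It gives $\delta(X,UX)\ge2-k$, so $\delta(UX,X)\le k+2$ by \eqref{sum}. Applying this to $U^{-1}$ gives $\delta(X,UX)=\delta(U^{-1}X,X)\le k+2$.

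For any object $M$, the morphism $\eta\colon M\to T_{F_j}M$ has cone
\[
C_j(M)=\Hom^\bullet(F_j,M)\otimes F_j[1].
\]
Since $F_j$ is orthogonal to $E$, the morphism $\eta$ induces an isomorphism of graded spaces $V_M\to V_{T_{F_j}M}$.

Let $M=PT^{-k}X$ with $P\in A^+$, and let $e\ge0$ be the exponent of $T_{F_j}$ in $P$. Then
\[
\Hom^p(F_j,M)\simeq\Hom^{p-e(d-1)}(F_j,X).
\]
So the degrees occurring in $\Hom^\bullet(F_j,M)$ are bounded below independently of $j$, $k$ and $P$. Hence there is an integer $p_0$, independent of $j$, $k$ and $P$, such that $\Hom^p(X,C_j(M))=0$ for $p<p_0$. Every morphism from $X$ to $T_{F_j}M$ of degree less than $p_0$ therefore factors through $\eta$.

On the other hand,
\[
\Hom^p(E,T^{-k}X)\simeq\Hom^{p+k(d-1)}(E,X).
\]
Since $d\ge2$, we can choose $k$ so large that every non-zero homogeneous linear map $V_X\to V_{T^{-k}X}$ has degree less than $p_0$. We may also require $R(X,T^{-k}X)=0$.

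For this $k$ and for $M=PT^{-k}X$, morphisms from $X$ to $T_{F_j}M$ of degree at least $p_0$ act as zero on $V_X$. Thus
\[
R(X,T_{F_j}M)=\eta\circ R(X,M).
\]
By induction, \eqref{vanish} holds for all $U\in A^+$.

Finally, let $U\in A$ be arbitrary, and choose $Q\in A^+$ with $QU\in A^+$. A composite of morphisms $\eta$ gives a morphism $UT^{-k}X\to QUT^{-k}X$ which induces an isomorphism on $\Hom^\bullet(E,-)$. So \eqref{vanish} for $QU$ implies \eqref{vanish} for $U$.
\end{proof}

\section{Varieties, Artin groups and symplectic manifolds}
\subsection{Main results}

\begin{cor}\label{varieties}
Theorem \ref{intro-main} holds.
\end{cor}
\begin{proof}
The group $\N(\D^b(X))$ is finitely generated. So (i) follows from Theorem \ref{power}. For (ii), let $G$ be the kernel of the action of the given group on $\N(\D^b(X))/4\N(\D^b(X))$, and apply Theorem \ref{nilpotent}.
\end{proof}

\begin{cor}\label{artin}
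Let $B$ be an Artin group of type $A_n$, $D_n$, $E_6$, $E_7$ or $E_8$. Let $h\in B$ be conjugate to a product of powers of pairwise commuting standard generators. Then $g$ and $h$ satisfy the power alternative for every $g\in B$.
\end{cor}
\begin{proof}
Let $C_j$ be the exceptional curves on the minimal resolution of the corresponding Kleinian singularity. Let $\D$ be the triangulated category generated by the $2$-spherical objects $\OO_{C_j}(-1)$. By Brav--Thomas (\cite{BT}), sending the standard generators to the twists along these objects embeds $B$ into $\Aut(\D)$. Distinct commuting generators correspond to disjoint curves, so $h$ acts as a multitwist. Now apply Theorem \ref{power}.
\end{proof}

Next let $M$ be a Liouville domain of dimension $2d$ with $2c_1(M)=0$ and $H^1(M;\ZZ)=0$. Let $\D$ be the derived Fukaya category of closed exact graded Lagrangians over $\ZZ/2$. We use the following results from \cite{Sei}.
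\begin{itemize}
\item A Lagrangian sphere $L$ is a spherical object, and Hamiltonian isotopic spheres agree in $\D$ up to shift.
\item The Euler form is the topological intersection number up to sign.
\item A symplectomorphism $\phi$ which is the identity near $\partial M$ induces an autoequivalence sending $L$ to $\phi(L)$ up to shift.
\item The Dehn twist $\tau_L$ satisfies $\tau_L(L')\sim T_L(L')$.
\end{itemize}

\begin{cor}\label{symplectic}
Let $d$ be even, let $M$, $L$ and $\phi$ be as above, and let $q$ be the order of $\phi$ on $H_d(M;\ZZ/4)$. Then one of the following holds.
\begin{enumerate}
\item $\phi^k(L)\sim L$ in $\D$ for some $k\neq0$.
\item For all $n\gg0$, the classes of $\phi^q$ and $\tau_L^n$ generate a free group of rank $2$ in $\pi_0{\rm Symp}(M,\partial M)$.
\end{enumerate}
\end{cor}
\begin{proof}
Assume that (i) fails. Since $[L]\cdot[L]=\pm2$, the argument of Lemma \ref{congruence} shows that $\phi^{qk}(L)$ crosses $L$ for all $k\ne0$. Let $n\gg0$. By Corollary \ref{cyclic}, every non-trivial word in $\phi^q$ and $\tau_L^n$ has a conjugate which changes the class of $L$ or of $\phi^q(L)$ up to $\sim$. A symplectomorphism which is symplectically isotopic to the identity cannot do this, because Lagrangian isotopies of simply connected Lagrangians are Hamiltonian.
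\end{proof}

\subsection{Examples}
\begin{eg}\label{eg-K3}
Let $X$ be a complex projective K3 surface of Picard rank $r$. Let $E=\OO_X$ and $G=\{-\otimes L^{\otimes2}\mid L\in\Pic(X)\}\simeq\ZZ^r$. We have
\[
\chi(L^{\otimes2})=2+2(L\cdot L)\equiv2\pmod4 ,
\]
so $G$ is crossing, and $H$ is trivial. Take $\Phi=-\otimes L^{\otimes2}$ with $L$ ample, and put $l=L\cdot L$. Then
\[
\rho(\Phi)=\left\lfloor\frac{2+8l}{(2+2l)^2}\right\rfloor=0 .
\]
By Theorem \ref{combination}, $\langle G,T_{\OO_X}^n\rangle\simeq\ZZ^r*\ZZ$ for all $n\ge22$, on every such $X$.
\end{eg}

\begin{eg}\label{eg-sharp}
The term $\rho(\Phi)$ in Corollary \ref{cyclic} cannot be dropped. Let $\iota$ be an involution of a projective K3 surface, and let $L$ be a line bundle with $\iota^*L\not\simeq L$. Put $E=L^{\otimes2}$ and $F=\iota^*E$. As in Example \ref{eg-K3}, $F$ crosses $E$.

For $n\ge4$, let $\Phi:=T_E^n\circ\iota^*$. Then
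\[
t_E(\Phi^{-1}E,\Phi E)=t_E(F,T_E^nF)=n+1\ge5 .
\]
By Lemma \ref{chain}, $\Phi^kE$ crosses $E$ for all $k\neq0$. Formula \eqref{step} gives $i(F,T_E^nF)\le2+n\,i(E,F)^2$, so $\rho(\Phi)\le n$. However, $\langle\Phi,T_E^n\rangle$ contains the involution $\iota^*$, so it is not free. Thus no bound independent of $\Phi$ exists, and the constant $22$ cannot be replaced by $0$.
\end{eg}

\begin{eg}\label{eg-odd}
Theorem \ref{intro-main} fails in dimension three. For $j=1,2$, let $S_j\to\PP^1$ be a relatively minimal rational elliptic surface with a zero section and a section $P_j$ of infinite order. Let $B_j\subset\PP^1$ be the set of points over which the fibre is singular or some $kP_j$ with $k\neq0$ meets the zero section. Both sets are countable. After composing one fibration with a suitable automorphism of $\PP^1$, we may assume that $B_1\cap B_2=\emptyset$.

Then $X=S_1\times_{\PP^1}S_2$ is a smooth Calabi--Yau threefold (\cite{Sch}). The sections $C_k=(kP_1,kP_2)$, $k\in\ZZ$, are pairwise disjoint and have normal bundle $\OO(-1)^{\oplus2}$. So the sheaves $\OO_{C_k}$ are pairwise orthogonal spherical objects.

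Let $\Phi$ be the push-forward under translation by $(P_1,P_2)$, and let $T=T_{\OO_{C_0}}$. The conjugates $\Phi^kT\Phi^{-k}=T_{\OO_{C_k}}$ commute with each other. Hence $\langle\Phi,T\rangle$ is metabelian and contains no $F_2$. For $m,n\neq0$, the functor $T^n$ sends $\OO_{C_0}$ to $\OO_{C_0}[-2n]$, whereas $\Phi^mT^n\Phi^{-m}$ fixes $\OO_{C_0}$. So $\Phi^m$ and $T^n$ do not commute either.
\end{eg}

\end{document}
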